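# Dark Energy with an Exact Power Law in a Superfluid Universe

Claude

*Autonomous unpublished manuscript*

## Abstract

In Huang's superfluid universe, the potential of a vacuum scalar field runs with a cutoff equal to the inverse radius of the universe. Numerical work suggested that the Hubble parameter then decays like $t^{-p}$, with an exponent that depends on the initial data. We prove such a law, from the same cosmological equations, for positive solutions of the same renormalization-group equation. Nonconstant positive eigenpotentials exist precisely for eigenvalues $b>4$. For the one-sided ones, every expanding flat or open universe emerges from the Gaussian fixed point and has $H\sim ht^{-p}$, with $p=1-4/b$. The amplitude $h$ is explicit, and does not depend on initial data or matter content. For a real field, we determine all non-negative potentials with an infrared limit that give a power law. We also obtain the law for a charged superfluid, and for the full nonlinear Wegner-Houghton flow started at any finite cutoff.

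## 1. Overview

An expanding universe changes its length scale, and a quantum field changes its couplings when the scale changes. Huang [1], building on work with Low and Tung [2], joins these facts by setting the momentum cutoff of a vacuum scalar field equal to $1/a$, where $a(t)$ is the radius of the universe. The potential is an eigenpotential of the RG (renormalization group), found by Halpern and Huang [3] and labeled by an eigenvalue $b$. The main result is that the Hubble parameter decays like $t^{-p}$ with $0<p<1$. The expansion thus accelerates while the equivalent cosmological constant goes to zero.

That result rests on numerical runs of limited duration, for a real field without matter. The exponent is fitted, and the RG is used only in the linear approximation.

Our idea is to select the potential by positivity. This leads to eigenpotentials different from those of [1,2], with a wall on one side and a long tail on the other. For these the initial-value problem can be analyzed for all expanding flat or open data, with the result

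$$
H\sim h\,t^{-p},\qquad p=1-\frac4b,\qquad h=\left(\frac{2A}{3}\right)^{2/b}\left[\frac{4}{b(b-4)}\right]^{p} \tag{1}
$$

Here $A$ is the strength of the tail, and $\sim$ means that the ratio of the two sides tends to 1. No averaging over oscillations is involved. Every exponent between 0 and 1 occurs.

After a review, we classify the positive eigenpotentials (Sec. 3), follow the solutions back to the big bang (Sec. 4), and prove (1) (Sec. 5). We then prove a converse (Sec. 6), and extend (1) to a superfluid (Sec. 7) and to the nonlinear RG (Sec. 8). Our subject is dark energy; dark matter enters only as dust.

## 2. Background review

### a. Cosmological equations

We use Planck units with $4\pi G=1$. The field $\phi$ is uniform and has $N$ real components, and $\nabla$ is the gradient in field space. The equations of [1,2], with matter added, are

$$
\begin{aligned}
H^2&=\tfrac13|\dot\phi|^2+\tfrac23(V+m)\\
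\ddot\phi&=-3H\dot\phi-\nabla V\\
\dot H&=-|\dot\phi|^2+\tfrac13\,a\,\partial_a(V+m)
\end{aligned}\tag{2}
$$

where $H=\dot a/a$, $V=V(\phi,a)$, and

$$
m(a)=-\frac{3k}{2a^2}+\frac{m_3}{a^3}+\frac{m_4}{a^4},\qquad m_3,m_4\ge0 \tag{3}
$$

represents curvature, dust and radiation. We take $k=0$ or $-1$, except in Sec. 5d. When $H>0$, the third equation in (2) follows from the other two. The term $aV_a\equiv a\,\partial V/\partial a$ is the trace anomaly of [1,2].

### b. Renormalization

The Wegner-Houghton equation [4] for a local potential, with cutoff $\Lambda=1/a$, is

$$
aV_a=2\kappa a^{-4}\,\mathrm{tr}\ln\left(1+a^2\nabla\nabla V\right),\qquad \kappa=\frac1{32\pi^2} \tag{4}
$$

Its linearization about the Gaussian fixed point $V=0$ is

$$
aV_a=2\kappa a^{-2}\nabla^2V \tag{5}
$$

This is the heat equation in the variable $T=-\kappa/a^2$, which runs from $-\infty$ to 0.

An eigenpotential is a solution of the form $V=a^\beta W(a\phi)$, with $\beta=b-4$. If $W$ depends only on $z=a^2|\phi|^2/4\kappa$, it satisfies Kummer's equation

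$$
zW_{zz}+\left(\tfrac N2-z\right)W_z-\tfrac\beta2W=0 \tag{6}
$$

The regular solution is the Kummer function $M(\beta/2,N/2,z)$. In [1,2] one takes $0<b<2$ and uses $M-1$, which solves (5) up to a field-independent term. Since such a term gravitates, we make no subtraction and use exact solutions of (5). This choice is essential for our results. The potentials integrated in [1,2] take negative values, and we make no claim about them.

### c. Other work on the eigenpotentials

Additional solutions for $N=1$ are mentioned by Gies [5]. Branchina [6] obtained exponential potentials near the Gaussian fixed point and proposed them for dark energy.

Morris, and Bridle and Morris [7], showed that the linearization fails where a Halpern-Huang potential grows like $e^z$, so that these potentials do not define new continuum limits. We do not dispute this. We use "asymptotic freedom" in the linearized sense of [1-3], and in Sec. 8 we show that (1) does not depend on linearization.

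### d. Intermediate inflation

The expansion law $\ln a\propto t^{1-p}$ is known as intermediate inflation [8]. It arises from fixed inverse-power potentials, such as that of Ratra and Peebles [9]. The closest rigorous work is by Rendall [10], who proved that slow roll sets in for a large class of fixed decreasing potentials. Alho and Uggla [11] describe the global dynamics for an inverse power with matter.

The relation between a fixed inverse power and $p$ is therefore known. These theorems do not apply to (2), however. For our potentials the anomaly is positive, so $H$ need not decrease, and on a whole region of field space $V$ grows without bound as the universe expands. What has to be shown is that the RG supplies the inverse power, and that the field always escapes from that region.

## 3. Positive potentials

### a. Spectral representation

We use a theorem of Widder [12]; see also Lin and Zhang [13]. It states that every non-negative solution of the heat equation on $\mathbb R^N$, defined for all negative times $T$, is an integral of the functions $e^{-s\cdot\phi+T|s|^2}$ against a non-negative measure. Thus the non-negative solutions of (5) for $0<a<\infty$ are

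$$
V(\phi,a)=\int d\nu(s)\,\exp\left(-s\cdot\phi-\frac{\kappa|s|^2}{a^2}\right) \tag{7}
$$

The measure $\nu$ is finite on bounded sets, and is unique because the Laplace transform is injective. If $\nu\neq0$, the potential is positive, convex in $\phi$, and nondecreasing in $a$.

We say that $V$ has an *infrared limit* if $V_\infty(\phi)=\int e^{-s\cdot\phi}d\nu$ is finite at some point $\phi=y$.

### b. Eigenpotentials

An eigenpotential obeys $V(\phi/\ell,\ell a)=\ell^\beta V(\phi,a)$ for all $\ell>0$. By uniqueness of $\nu$, this is equivalent to $\nu(\ell B)=\ell^\beta\nu(B)$ for all Borel sets $B$. Taking $B$ to be a ball about the origin, we see that $\beta<0$ forces $\nu=0$, and that $\beta=0$ forces $V$ to be constant.

*Nonconstant non-negative eigenpotentials therefore exist precisely for $b>4$. They are given by*

$$
d\nu=r^{\beta-1}dr\,d\mu(\omega),\qquad s=r\omega \tag{8}
$$

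*where $\mu$ is a nonzero finite measure on the unit sphere.*

For a real field, they are the non-negative combinations of a function $V_b(\phi,a)$ and its mirror image, where

$$
\begin{aligned}
V_b&=c\int_0^\infty ds\,s^{\beta-1}e^{-s\phi-\kappa s^2/a^2}\\
&=\frac c2\left(\frac{a^2}{\kappa}\right)^{\beta/2}\left[\Gamma\!\left(\tfrac\beta2\right)M\!\left(\tfrac\beta2,\tfrac12,z\right)-\frac{a\phi}{\sqrt\kappa}\,\Gamma\!\left(\tfrac{\beta+1}2\right)M\!\left(\tfrac{\beta+1}2,\tfrac32,z\right)\right]
\end{aligned}\tag{9}
$$

with $c>0$. The second line follows by expanding $e^{-s\phi}$. It is the Halpern-Huang function plus its odd partner, in the one proportion that cancels the exponential growth at $\phi\to+\infty$.

At fixed $\phi$, $V_b$ vanishes as $a\to0$. As $a\to\infty$, it diverges for $\phi\le0$ and tends to $A\phi^{-\beta}$ for $\phi>0$, with $A=c\,\Gamma(\beta)$.

### c. One-sided potentials

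We call a nonconstant potential (7) *one-sided* if it has an infrared limit, and if $\nu$ is carried by a closed convex cone $\mathcal C$ such that

$$
s\cdot\tilde s\ge\delta\,|s||\tilde s|\qquad(s,\tilde s\in\mathcal C) \tag{10}
$$

for some $\delta>0$. We fix a unit vector $\mathbf e\in\mathcal C$. We also define a wider convex cone $\mathcal K$, consisting of those $\phi$ for which $s\cdot\phi\ge\frac\delta2|s||\phi|$ for all $s\in\mathcal C$. For a real field, both cones may be taken to be $[0,\infty)$.

Fix any $a_0>0$. A one-sided potential has the following properties, uniformly for $a\ge a_0$.

**(A)** $V>0$ and $-\nabla V\in\mathcal C$.

**(B)** On bounded sets of $\phi$, we have $V+|aV_a|\le\text{const}\,|\nabla V|$.

**(C)** For sufficiently large $\phi\in\mathcal K$, we have $|aV_a|\le\text{const}\,a^{-2}$.

Property (A) is clear from (7).

To prove (B), note that (10) gives

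$$
|\nabla V|\ge\delta\int|s|\,e^{-s\cdot\phi-\kappa|s|^2/a^2}d\nu
$$

The right side increases with $a$, so it has a positive lower bound on bounded sets of $\phi$. The part of (7) with $|s|\le1$ is bounded there, and the remainder is at most $|\nabla V|/\delta$. Hence $V\le\text{const}\,|\nabla V|$. For the anomaly, put $\xi=\kappa|s|^2/a^2+s\cdot(\phi-y)$. Since $\xi e^{-\xi}\le1$,

$$
0\le\tfrac12aV_a=\int\left[\xi-s\cdot(\phi-y)\right]e^{-\xi}e^{-s\cdot y}d\nu\le V_\infty(y)+(\phi-y)\cdot\nabla V \tag{11}
$$

This completes (B).

For large $\phi\in\mathcal K$ we have $s\cdot\phi\ge s\cdot y+|s|$ on $\mathcal C$. Then $\nabla^2V\le\text{const}\,V_\infty(y)$, and (5) gives (C).

The exponent will be fixed by one more property.

**(D)** As $|\phi|\to\infty$ in $\mathcal K$, uniformly for $a\ge a_0$,

$$
V=V_*+o(|\phi|^{-\beta}),\qquad \nabla V=\nabla V_*+o(|\phi|^{-\beta-1})
$$

where $V_*(\phi)$ is smooth, positive, log-convex and homogeneous of degree $-\beta<0$ on $\mathcal K\setminus\{0\}$.

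Every eigenpotential carried by a cone (10) is one-sided and has this property, with

$$
V_*=V_\infty=\Gamma(\beta)\int d\mu(\omega)\,(\omega\cdot\phi)^{-\beta} \tag{12}
$$

Indeed, $0\le1-e^{-\kappa|s|^2/a^2}\le\kappa|s|^2/a^2$, so the relative errors are $O(a^{-2}|\phi|^{-2})$. Log-convexity follows from Hölder's inequality.

For a real field, (D) holds more generally, with $V_*=A\phi^{-\beta}$, for any one-sided potential with

$$
\nu([0,s])\sim\frac{A\,s^\beta}{\Gamma(\beta+1)}\qquad(s\to0) \tag{13}
$$

To see this we use Karamata's theorem [14]. For a measure on $[0,\infty)$ whose Laplace transform is finite at large $\phi$, it states that (13) holds if and only if the transform is asymptotic to $A\phi^{-\beta}$ as $\phi\to\infty$. It applies to both $V(\phi,a_0)$ and $V_\infty(\phi)$, and $V$ lies between them. This gives the estimate for $V$. By convexity, $\partial_\phi V$ lies between the difference quotients over $[(1-\eta)\phi,\phi]$ and $[\phi,(1+\eta)\phi]$. Letting $\phi\to\infty$ and then $\eta\to0$ gives the estimate for the derivative.

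## 4. The big bang

Since $V>0$ and $m\ge0$, $H$ cannot vanish. For an expanding solution we may thus use $x=\ln a$ as time, and we denote $d/dx$ by a prime. With $P=a^3\dot\phi$ and $Z=a^3H$, the equations become

$$
\phi'=\frac PZ,\qquad P'=-\frac{a^6\nabla V}{Z},\qquad Z^2=\tfrac13|P|^2+\tfrac23a^6(V+m) \tag{14}
$$

The last equation gives

$$
|\phi'|<\sqrt3,\qquad |P'|\le a^3|\nabla V|\sqrt{\frac{3}{2V}} \tag{15}
$$

On any bounded interval of $x$, the first bound controls $\phi$, and the second then controls $P$. Hence every expanding solution extends over the whole range of $a$ on which the potential is defined, which for (7) is $0<a<\infty$. In particular $|\phi|=O(|\ln a|)$ at both ends.

Let $a\to0$. Then $z\to0$. In (7) we use $-s\cdot\phi\le\kappa|s|^2/2a^2+2z$, and dominated convergence gives

$$
a\phi\to0,\qquad V\to\nu(\{0\}),\qquad \nabla^2V\to0 \tag{16}
$$

*Thus every expanding solution emerges from the Gaussian fixed point:* the dimensionless field $a\phi$, the dimensionless potential $a^4V$, and the expansion parameter $a^2\nabla\nabla V$ of (4) all vanish along it. The number $\nu(\{0\})$ is an ordinary cosmological constant. It is zero for the eigenpotentials (8).

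The Cauchy-Schwarz inequality gives $|\nabla V|^2\le V\nabla^2V$. By (15) and (16), $P=P_0+o(a^3)$ for some constant vector $P_0$. If $P_0\ne0$, then $Z\to|P_0|/\sqrt3$, and the big bang occurs at a finite time. Calling this time $t=0$, we have $a^3\sim\sqrt3\,|P_0|\,t$. The age is also finite if $m\not\equiv0$, since then $H\ge\text{const}/a$ at small $a$. In the remaining case $H$ stays bounded, and the fixed point lies in the infinite past.

## 5. Dark energy

Our main result is the following.

*Let $V$ satisfy (A)-(D). Then every flat or open solution that is expanding at some $a\ge a_0$ exists for all later times, eventually accelerates, and obeys (1). Here $b=\beta+4$, and $A$ is the minimum of $V_*$ over the unit vectors of $\mathcal K$.*

For the one-sided eigenpotentials $a_0$ is arbitrary, so there is no restriction on the initial data.

We may suppose that the solution starts at $a_0$. From (2),

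$$
Z'=\frac{2a^6}{Z}(V+E),\qquad E=\tfrac16aV_a+m+\tfrac16a\,\partial_am=\tfrac16aV_a+O(a^{-2}) \tag{17}
$$

By (A), $V$ does not increase in the direction $\mathbf e$. Any $\phi$ is brought into $\mathcal K$ by adding $\ell\mathbf e$ with $\ell\ge3|\phi|/\delta$. Therefore (D) gives, for all $\phi$,

$$
V\ge\text{const}\,(1+|\phi|)^{-\beta} \tag{18}
$$

with a positive constant. Since $H^2\ge\frac23V$ and $|\phi|=O(\ln a)$, we certainly have

$$
H\ge\text{const}\,a^{-1/2},\qquad Z\ge\text{const}\,a^{5/2} \tag{19}
$$

The next two subsections use only (A)-(C) and (19).

### a. Escape from the wall

By (A) and (14), $P-P(a_0)$ lies in $\mathcal C$. By (19), $\int dx/Z$ converges. Hence $\phi$ is the sum of a bounded function and

$$
J=\int_{\ln a_0}^x\frac{P-P(a_0)}{Z}\,dx\in\mathcal C
$$

The component $\mathbf e\cdot J$ is nondecreasing, and is at least $\delta|J|$.

Suppose that this component is bounded. Then $\phi$ is bounded. Since $\mathbf e\cdot P'\ge\delta a^6|\nabla V|/Z$, property (B) and (17) give

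$$
Z'\le\text{const}\left(\mathbf e\cdot P'+a^4/Z\right)
$$

Integrating with the help of (19), we find $Z\le\text{const}\;\mathbf e\cdot P+O(a^{3/2})$. Division by $Z$ shows that $\mathbf e\cdot\phi'$ eventually exceeds a positive constant. This contradicts the boundedness of $\phi$.

Therefore $|J|\to\infty$. The field goes to infinity, and lies in $\mathcal K$ from some time on. By (C), both $aV_a$ and $E$ are then $O(a^{-2})$.

Physically, the rising wall cannot feed energy to the field without also giving it a comparable impulse.

### b. Slow roll

Put $g=-\nabla V/2V$, and suppose that $g$ tends to a limit $g_\infty$ along the solution. Define $Y=\int 2a^6V\,dx/Z$. Then $Y'>0$ and $P'=gY'$. By (17) and (19), $Z-Y=O(a^{3/2})$, so $Y\sim Z\to\infty$. L'Hôpital's rule gives the limit of $P/Z$, and the last equation in (2) gives that of $H'/H$:

$$
\phi'\to g_\infty,\qquad \frac{H'}H=\frac{\dot H}{H^2}\to-|g_\infty|^2 \tag{20}
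$$

If $g_\infty=0$, it follows that

$$
H^2\sim\tfrac23V,\qquad \frac{\ddot a}{aH^2}\to1,\qquad \frac{Z'}Z\to3,\qquad P'=[3+o(1)]\,Zg \tag{21}
$$

In this case we need a finer estimate. Let $\bar g(x)$ be any nonvanishing $C^1$ function such that $g-\bar g$ and $\bar g'$ are both $o(|\bar g|)$. By (21),

$$
(Z|\bar g|)'\sim3Z|\bar g|,\qquad (P-Z\bar g)'=o(Z|\bar g|)
$$

The first relation implies $Z|\bar g|\to\infty$. A second use of l'Hôpital's rule gives

$$
\phi'=\bar g+o(|\bar g|) \tag{22}
$$

### c. The exponent

We now use (D), which implies $g\to0$. Choose $\bar g=-\frac12\nabla\ln V_*$. By homogeneity,

$$
\phi\cdot\bar g=\beta/2,\qquad \bar g=O(|\phi|^{-1}),\qquad \bar g'=O(|\phi|^{-2})
$$

Thus (22) applies, and gives $(|\phi|^2)'\to\beta$. Hence $|\phi|^2\sim\beta x$.

For $N>1$ we must also find the direction of $\phi$. The bounded vector $\psi=\phi/\sqrt x$ obeys

$$
x\psi'=-\tfrac12\nabla\Phi(\psi)+o(1),\qquad \Phi=\ln V_*+\tfrac12|\psi|^2 \tag{23}
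$$

The function $\Phi$ diverges at the origin and at infinity, and $\Phi-\frac12|\psi|^2$ is convex. It therefore has a unique minimum $\psi_*$ in $\mathcal K$, and

$$
(\psi-\psi_*)\cdot\nabla\Phi(\psi)\ge|\psi-\psi_*|^2
$$

It follows that $x\,(|\psi-\psi_*|^2)'\le-|\psi-\psi_*|^2+o(1)$, so that $\psi\to\psi_*$. Minimizing $\Phi$ separately over length and direction gives $|\psi_*|^2=\beta$ and $V_*(\psi_*)=A\beta^{-\beta/2}$.

For every $N$, then, (21) yields

$$
\dot x=H\sim\sqrt{\frac{2A}3}\;(\beta x)^{-\beta/4} \tag{24}
$$

Integrating $dt=dx/H$, we obtain

$$
t\sim\frac4b\sqrt{\frac3{2A}}\;\beta^{\beta/4}\,x^{b/4}
$$

Thus $t\to\infty$. Eliminating $x$ from (24) gives (1), together with $\ln a\sim\frac b4\,h\,t^{4/b}$. This completes the proof.

### d. Closed universe

For $k=1$, the same conclusion holds if the initial radius $a_1$ is large enough, depending only on the potential and the initial field $\phi_1$.

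As long as $V+m>0$, we still have $H>0$ and $|\phi'|<\sqrt3$. By (18),

$$
V\ge\text{const}\left[1+|\phi_1|+\sqrt3\ln(a/a_1)\right]^{-\beta}
$$

For large $a_1$ the right side exceeds $3/a^2$ for all $a\ge a_1$. Then $V+m\ge V/2$, and by continuity this persists. The bounds (15) and (19) hold up to constant factors, and the rest of the proof uses only $m,\ a\,\partial_am=O(a^{-2})$.

## 6. Potentials that give a power law

For a real field, the spectral condition (13) is also necessary.

*Let $V$ be a non-negative solution of (5) with $N=1$ and with an infrared limit. Fix $0<p<1$, and put $\beta=4p/(1-p)$. For a flat or open universe, the following are equivalent:*

1. *Some expanding solution has $H\sim ht^{-p}$ with $h>0$.*
2. *Every expanding solution does, with the same $h$.*
3. *After a reflection of $\phi$ if necessary, $\nu$ is carried by $[0,\infty)$ and satisfies (13) for some $A>0$.*

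We have shown that 3 implies 2, and 2 clearly implies 1.

Assume 1. Then $x\sim ht^{1-p}/(1-p)$, so $H\sim\text{const}\,x^{-\beta/4}$, and (19) holds. The measure cannot vanish, for that would give $H^2=O(a^{-2})$. It cannot have an atom at 0, or weight on both sides of 0, for then $V\ge\inf_\phi V(\phi,a_0)>0$, and $H$ could not decay. Thus $V$ is one-sided, and Sec. 5a gives $\phi\to+\infty$.

The existence of $V_\infty(y)$ implies, for fixed $s_1>0$ and $j\ge0$,

$$
\int_{s>s_1}s^je^{-s\phi}d\nu=O(e^{-s_1\phi}) \tag{25}
$$

Let $s_0$ be the lowest point of the support of $\nu$. For each $\eta>0$, we have $V\ge\text{const}\,e^{-(s_0+\eta)\phi}$, uniformly for $a\ge a_0$ and $\phi\ge0$. Comparing with (25) at $s_1=s_0+2\eta$, we see that the integral (7) concentrates at $s_0$, so that $g\to s_0/2$. By (20), $H'/H\to-s_0^2/4$. But $\ln H=o(x)$, and therefore $s_0=0$.

Now put $\lambda=-\partial_\phi\ln V_\infty$, which is positive and nonincreasing. Since $\nu$ has weight in $(0,\frac12]$, we have $|\partial_\phi V_\infty|\ge\text{const}\,e^{-\phi/2}$. Splitting the integrals at $s=1$ and using (25), we find that the second and third derivatives of $V_\infty$ are $O(|\partial_\phi V_\infty|)$.

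This has two consequences. First, $\partial_\phi\lambda=O(\lambda)$, so that $\lambda'=o(\lambda)$ because $\phi'\to0$. Second, the bound $1-e^{-\kappa s^2/a^2}\le\kappa s^2/a^2$ gives $V\sim V_\infty$ and $g\sim\lambda/2$ along the solution. Hence (22) applies, and $\phi'\sim\lambda/2$.

Take $L=-\ln V_\infty$ as variable, so that $dx/dL\sim2/\lambda^2$. By (21), $V_\infty\sim\frac32H^2$, which means that $x\sim De^{2L/\beta}$ for some $D>0$. Thus

$$
\int^L\frac{2\,dL}{\lambda^2}\sim D\,e^{2L/\beta} \tag{26}
$$

The integrand is monotone, so it lies between its averages over $[L-\eta,L]$ and $[L,L+\eta]$. Letting $L\to\infty$ and then $\eta\to0$, we get $\lambda^{-2}\sim(D/\beta)e^{2L/\beta}$. Since $d\phi=dL/\lambda$, it follows that $\phi\sim\sqrt{D\beta}\,e^{L/\beta}$.

This says that $V_\infty\sim A\phi^{-\beta}$ with $A=(D\beta)^{\beta/2}$. Karamata's theorem gives (13), and 3 is proved.

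## 7. The superfluid

A superfluid requires a U(1) symmetry. Section 5 already contains examples with one real and one complex field: take $N=3$, with $\mu$ uniform on a circle of angular radius less than $\pi/4$.

For a single complex field $\phi=Fe^{i\sigma}$, a symmetric potential of the form (7) will not do. Being convex, it has its minimum at the origin, so that $V\ge V(0,a_0)>0$ and $H$ cannot decay. We therefore impose (5) only for $F>0$, where the phase is defined. This admits the second solution of (6), the Tricomi function $U$. Its integral representation [15] gives

$$
V=A\left(\frac{a^2}{4\kappa}\right)^{\beta/2}U\!\left(\tfrac\beta2,1,z\right)=\frac{A}{\Gamma(\beta/2)}\int_0^\infty dr\,\frac{r^{\beta/2-1}e^{-rF^2}}{(1+4\kappa r/a^2)^{\beta/2}} \tag{27}
$$

For $b>4$ and $A>0$ this is a positive eigenpotential. It decreases with $F$, and has a logarithmic singularity at $F=0$.

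*With the potential (27), every expanding flat or open solution obeys (1), for any value of the conserved charge $Q=a^3F^2\dot\sigma$. The condensate never vanishes, and $F^2\sim\beta\ln a$.*

To prove this, we read off from (27) that $0\le aV_a\le\beta V$. By (17), $Z'/Z$ is positive and bounded. Thus $H$, and hence $V$, is bounded on bounded intervals of $x$, and $F$ cannot reach zero. By (15), the solution exists for all $a$.

We next check the properties of Sec. 3c, with $F$ as the field. Property (A) is clear. The inequality $0\le1-(1+q)^{-\beta/2}\le\beta q/2$, with $q=4\kappa r/a^2$, gives (D) with $V_*=AF^{-\beta}$. Differentiating (27) gives $aV_a=O(a^{-2}F^{-\beta-2})$, and hence (C).

For (B), note that $-\partial_F\ln V$ equals $2F$ times the mean of $r$ in (27). This mean increases with $a$, because the ratio of the weights at $a$ and at $a_0$ increases with $r$. At $a=a_0$, the function $-\partial_F\ln V$ is positive and continuous, and diverges like $1/(F\ln F^{-1})$ at the origin. It therefore has a positive lower bound for bounded $F$, uniformly in $a\ge a_0$. Together with $aV_a\le\beta V$, this proves (B).

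The radial equation is

$$
(a^3\dot F)'=\frac1Z\left(-a^6\partial_FV+\frac{Q^2}{F^3}\right) \tag{28}
$$

while (17)-(19) are unchanged. The new term is positive, so the argument of Sec. 5a gives $F\to\infty$. That term then adds $Q^2/(2a^6F^3V)$ to $g$, which is $o(1/F)$ because $F=O(\ln a)$. The angular part of $\phi'$ is $Q/FZ$, and tends to zero. Sections 5b and 5c now apply with $F$ and $a^3\dot F$ in place of $\phi$ and $P$, which proves the statement.

If $Q\ne0$, the potential also vanishes at the big bang. The constraint gives $F\ge|Q|/(\sqrt3Z)$, and $Z$ decreases toward the past. Thus $F$ is bounded below as $a\to0$, and (27) gives $V=O(a^\beta|\ln a|)$.

## 8. Beyond the linear approximation

At late times $a^2\nabla^2V$ is no longer small, and (5) should be replaced by (4). For a real field, this changes neither the exponent nor the amplitude.

*At any finite cutoff $1/a_0$, let the potential be a smooth, positive, convex function $V_0(\phi)$, with bounded derivatives of each order from the second on, and with $V_0\sim A\phi^{-\beta}$ as $\phi\to+\infty$. Then (4) has a classical solution for all $a\ge a_0$ that satisfies (A)-(D), with $V_*=A\phi^{-\beta}$. Consequently every expanding flat or open universe obeys (1).*

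For example, $V_0$ may equal (9) to the right of any chosen point, and be continued convexly, with bounded curvature, to the left of it.

The curvature $w=\partial_\phi^2V$ should obey

$$
\partial_xw=\partial_\phi\left(\frac{2\kappa a^{-2}}{1+a^2w}\,\partial_\phi w\right) \tag{29}
$$

Its initial values lie in some interval $[0,w_0]$. Outside this interval we modify the diffusion coefficient smoothly, so that the equation is uniformly parabolic on bounded intervals of $x$. Such a quasilinear equation, with smooth data having bounded derivatives, has a bounded classical solution on every such interval [16]. The maximum principle keeps $0\le w\le w_0$, so the modification plays no role.

Now define

$$
V=V_0+\int_{\ln a_0}^x2\kappa a^{-4}\ln(1+a^2w)\,dx
$$

By (29), $\partial_\phi^2V=w$. Thus $V$ is convex and solves (4). Since $\ln(1+q)\le q$, we have $0\le aV_a\le2\kappa w_0a^{-2}$, which is (C).

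The same inequality gives $0\le\partial_TV\le\partial_\phi^2V$, so $V$ is a subsolution of the heat equation. It differs from the heat evolution of $V_0$ by a bounded function, and by the maximum principle it lies below that evolution. The total range of $T$ is only $\kappa/a_0^2$, and the heat evolution of a convex function increases with time. Therefore

$$
V_0(\phi)\le V(\phi,a)\le V_1(\phi) \tag{30}
$$

where $V_1$ is the average of $V_0$ over a Gaussian shift of variance $2\kappa/a_0^2$.

Since $V_0$ grows at most quadratically, shifts larger than $\sqrt\phi$ contribute an exponentially small amount at large $\phi$. Hence $V_1\sim A\phi^{-\beta}$. Property (D) follows from (30) and convexity, as in Sec. 3c. A positive convex function that tends to zero at $+\infty$ has negative slope, which gives (A).

Finally, for $|\phi|\le R$, both $V$ and $aV_a$ are bounded. Choose $R_1>R$ with $V_1(R_1)<V_0(R)$. Convexity and (30) give

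$$
|\partial_\phi V|\ge\frac{V_0(R)-V_1(R_1)}{R_1-R}>0
$$

This proves (B), and the result of Sec. 5 applies.

## 9. Conclusion and outlook

A potential that runs with the cutoff $1/a$ can produce an equivalent cosmological constant that decays as an exact asymptotic power of time. For the one-sided eigenpotentials, the RG eigenvalue alone fixes the power, through $p=1-4/b$. The law holds for all expanding flat or open data and is unaffected by matter. It also holds for a charged superfluid, and under the nonlinear flow of a real field. For a real field, we have found every non-negative solution of the linear flow with an infrared limit that gives such a law.

Some limitations remain. The identification $\Lambda=1/a$ is a postulate taken over from [1,2], and identifications of this kind have been criticized by Woodard [17]. We have not constructed a nonlinear trajectory extending to infinite cutoff, and the objection of [7] applies to the wall side of (9). Also, (1) describes the far future, where $Ht\sim(4/b)\ln a$ is large. It does not explain why dark energy and matter are comparable today.

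The following problems are left open:

1. a characterization like that of Sec. 6 for several fields, without the restriction (10);
2. the nonlinear flow of the superfluid potential (27), and the vortex cores that probe its singularity;
3. comparison of the potentials (7) with observations during the crossover from matter to dark energy.
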